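# Entangled light from an acoustic black hole in a lossy polariton superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical Bogoliubov theory of the light emitted on the two sides of an acoustic horizon in a coherently pumped polariton wire. Losses and their vacuum noise are fully included. For a family of horizons that we prove to be linearly stable, we construct two optical filters that cancel by interference the noise arriving from upstream. For weak losses, we obtain the intensity correlation $g^{(2)}$ of the filtered beams in closed form, together with a necessary and sufficient condition for $g^{(2)}>2$. This inequality certifies that the beams are entangled, and it is unaffected by the collection efficiency. For a step horizon with a realistic linewidth of 20 µeV, we establish $g^{(2)}-1>1.6$ with no expansion in the loss rate. Earlier polariton proposals predict normalized Hawking correlations between $10^{-5}$ and a few $10^{-3}$.

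## I. Introduction

A horizon turns the vacuum of a quantum field into pairs of real quanta, one escaping and the other falling in [1]. The two members of a pair are entangled, and this property distinguishes the Hawking effect from the amplification of classical noise. Unruh showed that the same process should occur for sound in a transonic flow [2]. Density correlations across the horizon were later identified as its signature [3,4] and measured in atomic condensates [5].

Fluids of light were proposed as analog models in Refs. [6,7]. Gerace and Carusotto [8] designed a steep horizon in a polariton wire and numerically found a Hawking correlation $|g^{(2)}-1|\simeq10^{-5}$, whose detection requires a time resolution of about 4 ps. Polariton horizons have since been realized [9,10], and the proposal has been refined [11,12]. Jacquet *et al.* gained an order of magnitude by optimizing the working point [12]. Recent simulations by Gil de Olivera *et al.* reach about $2\times10^{-3}$ for the Hawking–partner correlation in momentum space [13].

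To our knowledge, it has not been established whether the light leaving such a lossy device carries the entanglement of the pairs. There is a specific reason for doubt. Busch, Carusotto and Parentani showed that radiative losses heat the phonons to roughly half the interaction energy, however small the loss rate is [14]. Studies of frequency-resolved entanglement tests in lossless flows show that incoming noise can make the pairs separable, and that coupling to the third, co-propagating mode makes this worse [15–17]. Existing results on entanglement with dissipation concern high-momentum damping [18] or homogeneous polariton fluids [14,19].

In this work we show that the entanglement survives and identify the optical modes that carry it. The hottest phonons are those coming from upstream, and they radiate on their way to the horizon. Their contribution can therefore be cancelled by interference in the emitted light, using operations confined to each side of the horizon.

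Section II derives exact expressions for the correlations of filtered light. Section III constructs a stable family of black holes, and Sec. IV describes their scattering properties. Section V contains the main results, Eqs. (24), (25) and (30). Section VI discusses their scope.

## II. Physical system and theoretical model

### A. The quantum field equation

We consider the parabolic bottom of the lower polariton branch in a long wire and set $\hbar=m=1$. In the frame rotating at the pump frequency $\omega_p$, input–output theory [14,20] gives

$$
i\partial_t\hat\psi=\Big[-\tfrac12\partial_x^2+V+g\hat\psi^\dagger\hat\psi-\tfrac{i\gamma}{2}\Big]\hat\psi+F-i\sqrt\gamma\,\hat\psi_{\rm in},
\qquad
\hat\psi_{\rm out}=\hat\psi_{\rm in}+\sqrt\gamma\,\hat\psi .
\tag{1}
$$

Here $V(x)$ is the polariton rest energy measured from $\omega_p$, $g>0$ is the interaction constant, and $F(x)$ is the pump. The loss rate $\gamma$ is uniform, and $\hat\psi_{\rm in}$ is in the vacuum state.

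Suppose that only a fraction $\epsilon$ of the losses is detected. The detected field is then $\sqrt\epsilon\,\hat\psi_{\rm out}$ plus an independent vacuum field. Normally ordered second moments are all multiplied by $\epsilon$, so the normalized correlations below do not depend on it.

### B. Bogoliubov fluctuations

For a mean field of uniform velocity $v>0$, we write $\hat\psi=e^{ivx}[\sqrt{n(x)}+\hat\delta]$ and define $\mu=gn$ and $\Delta=V+\mu+v^2/2$. Throughout, we work to linear order in $\hat\delta$, which is the leading order for $g\to0$ at fixed $\mu$. The spinor $\hat\Phi=(\hat\delta,\hat\delta^\dagger)^T$ obeys

$$
i\partial_t\hat\Phi=\Big(\mathcal L-\tfrac{i\gamma}{2}\Big)\hat\Phi-i\sqrt\gamma\,\hat\Phi_{\rm in},
\qquad
\mathcal L=-iv\partial_x+\sigma_3\Big(-\tfrac12\partial_x^2+\Delta+\mu\Big)+i\sigma_2\mu .
\tag{2}
$$

The $\sigma_i$ are Pauli matrices, and $\sigma_3\mathcal L$ is Hermitian. Subscripts $+$ and $-$ will denote upper and lower spinor components.

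Fix a frequency $\omega>0$ and set $z=\omega+i\gamma/2$. Then $(z-\mathcal L)\hat\Phi=-i\sqrt\gamma\,\hat\Phi_{\rm in}$ and $(z^*-\mathcal L)\hat\Phi=-i\sqrt\gamma\,\hat\Phi_{\rm out}$, so that

$$
(z-\mathcal L)\,\hat\Phi_{\rm out}=(z^*-\mathcal L)\,\hat\Phi_{\rm in}.
\tag{3}
$$

The input and output spinors have the form $(\hat a_+,\hat a_-^\dagger)^T$, where $\hat a_\pm(x)$ annihilates a photon at $\omega_p\pm\omega$. We use frequency bins much narrower than $\gamma$, normalized to $[\hat a_\pm(x),\hat a^\dagger_\pm(x')]=\delta(x-x')$.

We shall need the current of the Bogoliubov norm,

$$
J(\varphi,\tilde\varphi)=v\,\varphi^\dagger\sigma_3\tilde\varphi+\tfrac{1}{2i}\big[\varphi^\dagger\partial_x\tilde\varphi-(\partial_x\varphi^\dagger)\tilde\varphi\big].
\tag{4}
$$

If $(z^*-\mathcal L)\varphi=f$ and $(z^*-\mathcal L)\tilde\varphi=\tilde f$, differentiation gives

$$
\partial_xJ(\varphi,\tilde\varphi)=\gamma\,\varphi^\dagger\sigma_3\tilde\varphi+if^\dagger\sigma_3\tilde\varphi-i\varphi^\dagger\sigma_3\tilde f .
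\tag{5}
$$

### C. Correlations of filtered light

We collect the upper sideband from a finite window in $x<0$ and the lower sideband from a finite window in $x>0$. Each is projected on a single spatial mode:

$$
\hat A=\int h_A^*\,\hat a_{+,\rm out}\,dx,\qquad \hat B=-\int h_B\,\hat a_{-,\rm out}\,dx .
\tag{6}
$$

In practice, each projection consists of a mask, a single-mode fiber and a narrow spectral filter. Frequency-resolved photon pairs have already been studied in a Kerr microcavity [21].

The filtered state is Gaussian with zero mean. Since Eq. (3) only mixes $\hat a_+$ with $\hat a_-^\dagger$, the state is specified by $n_A=\langle\hat A^\dagger\hat A\rangle$, $n_B=\langle\hat B^\dagger\hat B\rangle$ and $\langle\hat A\hat B\rangle$. By Wick's theorem, each beam has autocorrelation 2, and the cross-correlation is

$$
g^{(2)}=\frac{\langle\hat A^\dagger\hat B^\dagger\hat B\hat A\rangle}{n_An_B}=1+\frac{|\langle\hat A\hat B\rangle|^2}{n_An_B}.
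\tag{7}
$$

It does not depend on the normalization of $h_{A,B}$. Every separable state satisfies $|\langle\hat A\hat B\rangle|^2\le n_An_B$ [22]. Hence $g^{(2)}>2$ implies that the two beams are entangled.

To compute the moments, let $\varphi^A$ and $\varphi^B$ be the square-integrable solutions of

$$
(z^*-\mathcal L)\varphi^A=(h_A,0)^T,\qquad (z^*-\mathcal L)\varphi^B=(0,h_B)^T .
\tag{8}
$$

For $f=(z^*-\mathcal L)\varphi$, Eq. (3) and the hermiticity of $\sigma_3\mathcal L$ give

$$
\int f^\dagger\sigma_3\hat\Phi_{\rm out}=\int\varphi^\dagger\sigma_3(z^*-\mathcal L)\hat\Phi_{\rm in}=\int(f+i\gamma\varphi)^\dagger\sigma_3\hat\Phi_{\rm in}.
\tag{9}
$$

This expresses $\hat A$ and $\hat B^\dagger$ in terms of vacuum operators. It follows that

$$
n_A=\gamma^2\!\int|\varphi^A_-|^2dx,\qquad n_B=\gamma^2\!\int|\varphi^B_+|^2dx,
\tag{10}
$$

and that $\langle\hat A\hat B\rangle=\gamma^2\int\varphi_+^{A*}\varphi^B_++i\gamma\int h_A^*\varphi_+^B$. We eliminate the last term by integrating Eq. (5) over $x<0$:

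$$
\langle\hat A\hat B\rangle=\gamma^2\!\int_{x<0}\!\varphi_-^{A*}\varphi_-^B\,dx+\gamma^2\!\int_{x>0}\!\varphi_+^{A*}\varphi_+^B\,dx+\gamma J(\varphi^A,\varphi^B)\big|_{x=0}.
\tag{11}
$$

Equations (10) and (11) hold at any loss rate, provided that the flow is stable.

## III. Creating the acoustic black hole

Let $\mu(x)$ be any nonincreasing profile that equals $\mu_u=c_u^2$ upstream and $\mu_d=c_d^2$ downstream of a finite interval around $x=0$. We assume $0<c_d<v<c_u$. For a constant $\Delta\ge0$, choose

$$
V=\Delta-\mu(x)-\tfrac12v^2,\qquad F=e^{ivx}\Big(\tfrac12\partial_x^2+iv\partial_x-\Delta+\tfrac{i\gamma}{2}\Big)\sqrt{n(x)} .
\tag{12}
$$

Substitution shows that $\sqrt n\,e^{ivx}$ is an exact stationary mean field of Eq. (1).

For $\Delta=0$, the operator $\mathcal L$ is that of the uniform-velocity black hole of Refs. [4,23]. With atoms, this model requires a position-dependent $g$. Here one may vary either $g$ or $n$, because the pump can act as a source or sink of particles. The value $\Delta=0$ is the sonic working point of Ref. [8]. A small $\Delta>0$ moves the fluid away from the end of the bistability loop and gives the phonons a small mass.

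All these flows are linearly stable, however steep the horizon. To prove it, write a classical perturbation as $\delta=e^{-\gamma t/2}(r+is)$ with $r$ and $s$ real. With $\hat K=-\tfrac12\partial_x^2+\Delta$, Eq. (2) becomes

$$
(\partial_t+v\partial_x)r=\hat Ks,\qquad(\partial_t+v\partial_x)s=-(\hat K+2\mu)r .
\tag{13}
$$

The energy in the fluid frame is nonnegative, and integration by parts shows that it cannot increase:

$$
E=\int\big[r\hat Kr+s\hat Ks+2\mu r^2\big]dx,\qquad \frac{dE}{dt}=2v\int(\partial_x\mu)\,r^2dx\le0 .
\tag{14}
$$

Equation (13) also gives $\frac{d}{dt}\|r+is\|^2=-4\int\mu rs\,dx$. By the Cauchy–Schwarz inequality, $\frac{d}{dt}\|r+is\|\le\sqrt{2\mu_uE}$. Therefore

$$
\|\delta(t)\|\le e^{-\gamma t/2}\Big[\|\delta(0)\|+t\sqrt{2\mu_uE(0)}\Big],
$$

which tends to zero for every $\gamma>0$. The spectrum of $\mathcal L$, being symmetric under complex conjugation, is thus real, and Eq. (8) has unique solutions.

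## IV. Wave scattering

### A. General profile

In a uniform region, the solutions of $\mathcal Lw=\omega w$ are superpositions of the waves

$$
w=c\begin{pmatrix}K+\Omega\\K-\Omega\end{pmatrix}e^{ikx},\qquad P(k)\equiv K(K+2\mu)-\Omega^2=0,
\tag{15}
$$

where $K=k^2/2+\Delta$ and $\Omega=\omega-vk$. Neither component vanishes for $\omega>0$.

We consider the Hawking band $\omega_{\min}<\omega<\omega_{\max}$, defined by the following mode structure [13,23].

- Upstream, there are two propagating waves, $u_{in}$ and $u_{out}$. There is also an evanescent wave $e$ that decays away from the horizon, and a growing wave with the conjugate wavevector.
- Downstream, there are four propagating waves: $d_{1,in}$ and $d_{1,out}$ with positive norm, and $d_{2,in}$ and $d_{2,out}$ with negative norm.

We normalize propagating waves to $|J|=1$. A positive-norm wave of group velocity $v_j$ then has $|w_+|^2=(1+N_j)/|v_j|$ and $|w_-|^2=N_j/|v_j|$, where

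$$
N_j=\frac12\left(\frac{K_j+\mu}{|\Omega_j|}-1\right).
\tag{16}
$$

For negative norm, the two components are exchanged. The number $N_j$ is also the loss-induced phonon occupation found in Ref. [14]. From now on, the labels $u,1,2$ refer to the three incoming waves. At $\Delta=0$ and low frequency, $N_u$ diverges as $1/\omega$, whereas $N_1$ and $N_2$ stay finite.

Bounded solutions form a three-dimensional space. Let $a$ and $b$ be the vectors of their incoming and outgoing amplitudes. A normalized wave carries a flux $|\Omega_j|$ of the energy $E$, so the time average of the balance (14) gives

$$
\sum_{\rm out}|\Omega_j|\,|b_j|^2\le\sum_{\rm in}|\Omega_j|\,|a_j|^2 .
\tag{17}
$$

If $a=0$, then $b=0$, so the solution vanishes downstream and hence everywhere. The scattering matrix therefore exists. Conservation of $J$ makes it pseudo-unitary:

$$
b=Sa,\qquad S^{-1}=\eta S^\dagger\eta,\qquad\eta={\rm diag}(1,1,-1).
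\tag{18}
$$

We write its first row as $(S_{uu},\alpha,\beta)$, so that $|\alpha|^2-|\beta|^2=1-|S_{uu}|^2$. Since $k_{u,out}<k_{u,in}$, Eq. (17) implies $|S_{uu}|^2\le\Omega_{u,in}/\Omega_{u,out}<1$. Consequently,

$$
R\equiv|\beta/\alpha|^2<1 .
\tag{19}
$$

This ratio is the Boltzmann factor of the Hawking process.

### B. Step profile

For a step at $x=0$, the matching problem of Ref. [23] has a product solution. Continuity of $w$ and $\partial_xw$ requires $\sum_jc_jp(k_j)$ to be equal on the two sides for $p=K,\,kK,\,\Omega,\,k\Omega$. Since $K$ and $\Omega$ have no common root, these span all cubic polynomials. The conditions thus form a Vandermonde system. For a solution made of five waves,

$$
c_j\propto\pm\prod_{l\ne j}(k_j-k_l)^{-1},
\tag{20}
$$

with opposite signs on the two sides. This also holds at the complex frequency $z^*$.

Now take $\omega$ real, and let the five waves be the incoming wave $j=1$ or $2$, the wave $e$ and the three outgoing waves. A propagating wave (15) carries $J=2K|c|^2P'(k)$. Dropping factors independent of $j$, we find

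$$
|S_{uj}|^2\propto\frac{|k_j-k_e|^2\,(k_j-k_{d1,out})^2(k_j-k_{d2,out})^2}{K_j\,|P_d'(k_j)|}.
$$

Factorization of the downstream and upstream quartics $P_d$ and $P_u$ gives

$$
\begin{aligned}
4|P_d'(k_j)|&=|k_1-k_2|\,|k_j-k_{d1,out}|\,|k_j-k_{d2,out}|,\\
8(\mu_u-\mu_d)K_j&=4P_u(k_j)=(k_j-k_{u,in})(k_j-k_{u,out})\,|k_j-k_e|^2 .
\end{aligned}
$$

The evanescent wavevector drops out, and throughout the band

$$
R=\frac{\rho(k_2)}{\rho(k_1)},\qquad\rho(k)=\frac{(k-k_{d1,out})(k-k_{d2,out})}{(k-k_{u,in})(k-k_{u,out})}.
\tag{21}
$$

## V. Correlations of the emitted light

### A. Weak losses

We place the two windows in the uniform regions. Local parametric scattering also creates photon pairs, so the filters must be restricted if they are to test the Hawking process. We call them *admissible* when

- $(h_A,0)^T$ is orthogonal to the evanescent wave $e$, and
- $(0,h_B)^T$ is orthogonal to every downstream wave except the outgoing ones.

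The remaining overlaps can be prescribed freely, since distinct exponentials are linearly independent on any interval. We now let $\gamma\to0$ at fixed frequency, profile and filters.

At frequency $z^*$, each real wavevector shifts by $-i\gamma/2v_j$. Incoming waves then decay away from the horizon as $e^{-\gamma|x|/2|v_j|}$, while outgoing waves grow. Far away, $\varphi^A$ and $\varphi^B$ therefore contain only incoming waves. We call their amplitude vectors $X$ and $Y$. The finite linear system that determines them is nonsingular at $\gamma=0$, because $S$ is invertible. They can thus be evaluated at $\gamma=0$ with an error $O(\gamma)$.

By Eq. (5), the current between $\varphi$ and a free wave jumps across a window in proportion to the overlap of the filter with that wave. Admissibility then has two consequences.

First, between its window and the horizon, $\varphi^A$ contains no growing evanescent wave. It coincides there with a scattering solution whose outgoing amplitudes are $(\lambda,0,0)$. By Eq. (18), its incoming amplitudes are $\lambda(S_{uu}^*,\alpha^*,-\beta^*)$. The $u_{in}$ amplitude undergoes a further, freely adjustable jump across the window.

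Second, the incoming amplitudes of $\varphi^B$ do not jump. They belong to a scattering solution that is arbitrary except for having no $u_{out}$ component.

The attainable vectors are therefore exactly those satisfying

$$
X=(X_u,\ \lambda\alpha^*,\ -\lambda\beta^*),\qquad S_{uu}Y_u+\alpha Y_1+\beta Y_2=0 .
\tag{22}
$$

In Eqs. (10) and (11), each slowly decaying tail contributes $\int_0^\infty e^{-\gamma x/|v_j|}dx/|v_j|=1/\gamma$. The finite central region and the oscillating cross terms contribute only $O(1)$. The current, evaluated between the horizon and the downstream window, is $J=-X_1^*Y_1+X_2^*Y_2+O(\gamma)$. With $W={\rm diag}(N_u,N_1,1+N_2)$, we obtain

$$
n_A=\gamma X^\dagger WX,\qquad n_B=\gamma Y^\dagger(W+\eta)Y,\qquad\langle\hat A\hat B\rangle=\gamma X^\dagger WY,
\tag{23}
$$

up to terms $O(\gamma^2)$.

The large occupation $N_u$ enters only through $X_u$ and $Y_u$. Equation (22) allows both to vanish:

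$$
X=(0,\alpha^*,-\beta^*),\qquad Y=(0,-\beta,\alpha).
$$

Physically, the upstream filter superposes the light radiated by $u_{in}$ on that radiated by $u_{out}$, which cancels the reflected noise. The downstream filter combines $d_{1,out}$ and $d_{2,out}$, which cancels the transmitted noise. With this choice, Eq. (7) becomes

$$
\boxed{\,g^{(2)}-1=\frac{R\,(1+N_1+N_2)^2}{[N_1+R(1+N_2)]\,[N_2+R(1+N_1)]}+O(\gamma).\,}
\tag{24}
$$

The numerator minus the denominator equals $(1-R)[R(1+N_1)(1+N_2)-N_1N_2]$. Since $R<1$, the limiting value of $g^{(2)}$ exceeds 2 if and only if

$$
\boxed{\,R>\frac{N_1N_2}{(1+N_1)(1+N_2)}.\,}
\tag{25}
$$

No other admissible filters can lower this threshold. To see this, define $d^2=\min_t\,(Y-tX)^\dagger W(Y-tX)$. By Eq. (23), $g^{(2)}>2$ is equivalent to $d^2<-Y^\dagger\eta Y$. With $\zeta=\beta^*Y_1+\alpha^*Y_2$, we have

$$
d^2\ge\frac{N_1(1+N_2)\,|\zeta|^2}{|\alpha|^2N_1+|\beta|^2(1+N_2)},\qquad
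-Y^\dagger\eta Y\le|Y_2|^2-|Y_1|^2\le\frac{|\zeta|^2}{|\alpha|^2-|\beta|^2}.
\tag{26}
$$

The first bound follows by discarding the $u$ component and minimizing over $t$. The second follows from the identity

$$
(|\alpha|^2-|\beta|^2)(|Y_2|^2-|Y_1|^2)=|\zeta|^2-|\alpha Y_1+\beta Y_2|^2 .
$$

Thus $g^{(2)}>2$ requires $N_1(1+N_2)(1-R)<N_1+R(1+N_2)$, which rearranges to Eq. (25).

The same argument provides a null test. If the flow is everywhere subsonic, or if $\omega>\omega_{\max}$, there is no negative-norm channel. Then $\eta$ is the identity, and all admissible filters give $g^{(2)}\le2+O(\gamma)$.

Condition (25) is the known nonseparability threshold of an isolated two-mode amplifier with noisy inputs (see Ref. [16]). The decomposition of horizon scattering into an amplifier and beam splitters is also known [24]. The new point is that the emitted light attains this two-mode threshold, for any upstream occupation and any coupling to the third mode.

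The threshold is easily met. At $\Delta=0$ and $\omega\ll\omega_{\max}$, one has $k_{1,2}^2\simeq4(v^2-c_d^2)$. For $v=3c_d$ this gives $N_1\simeq N_2\simeq8.7\times10^{-4}$, so $R>10^{-6}$ suffices. For any step with $\Delta=0$, Eq. (21) gives $R\to1$ as $\omega\to0$, so a band of entangled frequencies always exists.

For a smooth horizon with $\Delta=0$ and surface gravity $\kappa$, it is known that $R\simeq e^{-2\pi\omega/\kappa}$ when $\kappa,\omega\ll\omega_{\max}$ [25]. In the range $N_{1,2}\ll R$, Eq. (24) then reduces to

$$
g^{(2)}-1\simeq e^{2\pi\omega/\kappa}.
$$

Coincidence counts thus measure the Hawking temperature, with no need to correct for the greybody factor or the detector efficiency.

### B. A realistic loss rate

We now show that the effect persists at the linewidth used in Ref. [8], without expanding in $\gamma$. We take a step profile and, in units where $\mu_u=1$,

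$$
v=0.9,\qquad c_d=0.3,\qquad\Delta=0.01,\qquad\omega=0.25,\qquad\gamma=0.02 .
$$

For $\mu_u=1$ meV, the linewidth is 20 µeV. With the polariton mass $2.4\times10^{-5}m_0$ of Ref. [8], the unit of length is 1.8 µm. For these parameters, Eqs. (16), (21) and (24) give $R=0.102$, $N_1=5.0\times10^{-4}$, $N_2=2.7\times10^{-3}$ and a weak-loss value $g^{(2)}-1=9.5$.

At the complex frequency $z^*=0.25-0.01i$, the upstream and downstream wavevectors respectively solve

$$
\begin{aligned}
k^4+0.8\,k^2+(1.8-0.072i)\,k-0.1692+0.02i&=0,\\
k^4-2.84\,k^2+(1.8-0.072i)\,k-0.242+0.02i&=0 .
\end{aligned}
\tag{27}
$$

We use two five-wave solutions of the form (20):

- $w^A$ contains $u_{in}$, $u_{out}$, $e$, $d_{1,in}$ and $d_{2,in}$, with $c_{d1,in}=1$.
- $w^B$ contains $e$ and the four downstream waves, with $c_{d2,in}=1$.

Table I lists the moduli of their components.

**Table I.** Roots of Eq. (27) and moduli of the wave components at $x=0$, from Eqs. (15) and (20). For the wave $e$, we also need $\lvert w^B_-\rvert=1.021$.

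| Wave | $k$ | $\lvert w^A_+\rvert$ | $\lvert w^A_-\rvert$ | $\lvert w^B_+\rvert$ |
|---|---|---|---|---|
| $u_{in}$ | $0.09061-0.00692i$ | 0.851 | 0.720 | 0 |
| $u_{out}$ | $-1.04181+0.02165i$ | 6.079 | 2.218 | 0 |
| $e$ | $0.46356-1.26149i$ | 1.538 | 2.736 | 0.5742 |
| $d_{1,in}$ | $-1.95552+0.00946i$ | 3.932 | 0.088 | 0.3157 |
| $d_{2,in}$ | $1.24649+0.02832i$ | 0.109 | 2.124 | 0.0854 |
| $d_{1,out}$ | $0.19221-0.00836i$ | 0 | 0 | 0.4166 |
| $d_{2,out}$ | $0.51682-0.02942i$ | 0 | 0 | 0.3701 |

We construct the filters by reading Eq. (8) backwards. Let $\chi$ be any smooth function, nonincreasing in $|x|$, with $\chi=1$ for $|x|\le2$ and $\chi=0$ for $|x|\ge10$.

For the upstream filter, set $\varphi^A=w^A$ for $x>0$ and $\varphi^A_-=\chi w^A_-$ for $x<0$. The lower row of Eq. (8) contains $\varphi_+^A$ without derivatives, so it determines $\varphi^A_+$. The upper row then defines $h_A$, which is supported in $[-10,-2]$.

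For the downstream filter, set $\varphi^B=w^B$ for $x<0$. For $x>0$, let $\varphi^B_+$ be $w^B_+$ with its two outgoing waves multiplied by $\chi$. The upper row determines $\varphi^B_-$, and the lower row defines $h_B$, which is supported in $[2,10]$.

These are finite-loss versions of the filters leading to Eq. (24). They collect light between about 3.6 and 18 µm from the horizon.

Equation (5) gives $J(w^A,w^B)|_{0}=\gamma\int_{x<0}w^{A\dagger}\sigma_3w^B$. Equation (11) therefore becomes

$$
\frac{\langle\hat A\hat B\rangle}{\gamma^2}=\int_{x>0}w_+^{A*}\varphi^B_+\,dx+\int_{x<0}w_+^{A*}w_+^B\,dx-\int_{x<0}(1-\chi)\,w_-^{A*}w_-^B\,dx .
\tag{28}
$$

Every term of Eqs. (10) and (28) is a product of two tabulated amplitudes and a half-line integral of $e^{iQx}$, with $Q=k_l-k_j^*$. We bound these integrals as follows.

1. Without a weight, the modulus is $1/|Q|$.
2. With weight $\chi$ or $\chi^2$, the integral is an average over sharp cutoffs inside the window, because $\chi$ is monotone. For $j\ne l$, its modulus is at most $(1+\max|e^{iQx}|)/|Q|$, with the maximum taken over the window. For $j=l$, it is at most the unweighted integral up to $|x|=10$.
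3. With weight $1-\chi$, the modulus is at most $e^{-2|{\rm Im}\,Q|}/|{\rm Im}\,Q|$.

Giving every term its least favorable phase, we find

$$
\begin{aligned}
n_A/\gamma^2&\le(4.8+61.6+3.0+0.4+79.6)+16.2<167,\\
n_B/\gamma^2&\le(0.13+5.27+0.13+1.89+1.86)+3.10<12.5,\\
|\langle\hat A\hat B\rangle|/\gamma^2&\ge65.6-3.3-2.5-0.2>59 .
\end{aligned}
\tag{29}
$$

In the first two lines, the parentheses list the diagonal terms in the order of Table I, and the next number is the sum of the cross terms. In the third line, 65.6 is the diagonal $d_{1,in}$ term. The three subtractions bound the remaining terms of the three integrals in Eq. (28). The intermediate numbers are rounded, and the final bounds leave room for this rounding. Hence

$$
\boxed{\,g^{(2)}-1>\frac{59^2}{167\times12.5}>1.6 .\,}
\tag{30}
$$

The two beams are entangled for every such $\chi$ and every nonzero collection efficiency.

This normalized correlation is five orders of magnitude above that of Ref. [8] and nearly three above the Hawking–partner signal of Ref. [13]. The observables differ, however. The gain in contrast comes from rejecting the pump and the upstream noise, and it does not represent a larger Hawking flux. The essential improvement is that $g^{(2)}$ crosses the entanglement threshold of 2.

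The narrow spectral filters also stretch the correlation time well beyond $1/\gamma\simeq33$ ps, so picosecond detectors are no longer needed. In exchange, the pump must be strongly rejected at a detuning of 0.25 meV.

## VI. Conclusions

We have shown that the heating caused by radiative losses need not prevent a polariton black hole from emitting entangled light. For a stable family of horizons of arbitrary steepness, two local filters remove the upstream noise. In the weak-loss limit, their correlation is given by Eq. (24), and Eq. (25) is necessary and sufficient for an admissible pair of filters to give $g^{(2)}>2$. At a realistic linewidth, an explicit example gives $g^{(2)}>2.6$.

These results hold within the linearized theory of a single polariton branch coupled to vacuum baths. We have not treated nonlinear switching, detector background, an excitonic reservoir or thermal lattice phonons [26]. The finite-loss bound concerns an idealized step and has not been optimized, either for contrast or for count rate. Equations (10) and (11) apply to any profile of Sec. III and any loss rate, and can serve as the starting point for such an optimization.
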